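\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Improved determination of the branching fractions of the $5p\,^2P_{1/2}$ state in $^{88}$Sr$^+$ from photon-counting data on both fine-structure levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a published measurement of the decay of the $5p\,^2P_{3/2}$ state of $^{88}$Sr$^+$ contains two unused, independent determinations of the branching fractions of the $5p\,^2P_{1/2}$ state. Their extraction needs only two calculated ratios between fine-structure components. Together with the direct measurements, they give $p=0.94499(6)$ for the decay to the ground state, that is, a branching ratio of $17.179(21)$. The best previous value is $17.175(27)$. We also obtain the $5p\,^2P_{3/2}$ branching fractions with uncertainties 2 to 16 times smaller than those of the published measurement, and a semi-empirical $5p\,^2P_{1/2}$ lifetime. No new measurement is reported.
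\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Alkaline-earth ions have one valence electron, so their structure can be calculated accurately, and they can be studied one at a time in a trap. They are therefore a testing ground for the many-body methods used in parity-violation studies and in the evaluation of optical clocks \cite{Jiang,Roberts}. Branching fractions are useful in such tests because they fix ratios of dipole matrix elements without a calibration of light intensity. They have been measured precisely in Ca$^+$ \cite{Gerritsma,Ramm}, Sr$^+$ \cite{Likforman,Zhang} and Ba$^+$ \cite{Arnold,ZhangBa}.

Here we determine the probability $p$ that the $5p\,^2P_{1/2}$ state of $^{88}$Sr$^+$ decays to $5s\,^2S_{1/2}$ rather than to $4d\,^2D_{3/2}$. We find
\begin{equation}
p=0.94499(6),\qquad BR\equiv\frac{p}{1-p}=17.179(21).
\label{eq:main}
\end{equation}
The fractional standard uncertainty on $BR$ is $1.2\times10^{-3}$.

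Gallagher obtained $BR=13.4(2.0)$ in a discharge \cite{Gallagher}. Likforman \textit{et al.}\ applied the photon-counting method of Ramm \textit{et al.}\ \cite{Ramm} to a single ion and reported $17.27^{+0.23}_{-0.17}$ \cite{Likforman}. The most precise value known to us is $17.175(27)$, or $p=0.94498(8)$, from H.~Zhang \textit{et al.}\ \cite{Zhang}. It is limited by counting statistics. In a separate run, the same authors measured the $5p\,^2P_{3/2}$ branching fractions, with $p$ as an input.

Calculations give $BR$ only to about 1\% \cite{Jiang,Roberts}. They are much more accurate for ratios between the fine-structure components of a transition, in which correlation corrections largely cancel. Combining such ratios with measurements is an established idea. Arnold \textit{et al.}\ used it to predict the $P_{3/2}$ branching fractions of Ba$^+$ from those of $P_{1/2}$ \cite{Arnold}, and Roberts \textit{et al.}\ used it to extract matrix elements in several species \cite{Roberts}.

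Our additional observation concerns the three ratios published in Ref.~\onlinecite{Zhang}. In their product, the largest noise source and the main systematic error of the $P_{3/2}$ run cancel identically. What remains is a measurement of $BR$ that is independent of the direct one, is of comparable precision, and depends only weakly on theory.

Section~\ref{sec:methods} derives the relations that we need and evaluates the theoretical input. Section~\ref{sec:results} gives the results and the uncertainty budget. Section~\ref{sec:discussion} compares them with earlier work and discusses transition probabilities and limitations.

\section{Methods}
\label{sec:methods}

\subsection{Sequential photon counting}

Let $q$, $r$ and $s$ be the probabilities for $P_{3/2}$ to decay to $S_{1/2}$, $D_{3/2}$ and $D_{5/2}$. We first recall the mean photon numbers for the sequences of Refs.~\onlinecite{Ramm,Zhang}.

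Suppose that one laser empties a lower level $L_0$, of initial population $w$, through an upper level $U$ of decay rate $\Gamma$ and branching fractions $f_L$. Let $\Pi_L$ denote a population summed over Zeeman sublevels. For a lower level $L\neq L_0$, the projector on $L$ commutes with the Hamiltonian. Every sublevel of $U$ decays to $L$ at the same rate, so the master equation gives $\dot\Pi_L=f_L\Gamma\Pi_U$. Integrating and summing over $L\ne L_0$ gives $w=(1-f_{L_0})\Gamma\int\Pi_U\,dt$. The mean number of photons emitted on any line $U\to L$ is therefore
\begin{equation}
n_L=\frac{w f_L}{1-f_{L_0}}.
\label{eq:pump}
\end{equation}
For $L\ne L_0$ this is also the population transferred to $L$. The published data are already corrected for metastable decay, finite pulse lengths and detector dead time.

The $P_{1/2}$ sequence starts in $S_{1/2}$ and applies 422~nm light, then 1092~nm light. The mean counts per cycle are $\epsilon BR$ and $\epsilon$, where $\epsilon$ is the detection efficiency at 422~nm. We call $BR_0$ the ratio of these counts measured in Ref.~\onlinecite{Zhang}.

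The $P_{3/2}$ sequence also starts in $S_{1/2}$ and has four steps. Let $\epsilon'$ be the efficiency at 408~nm, and put
\begin{equation}
K=\frac{qs}{(1-q)(1-s)}.
\end{equation}
Equation~(\ref{eq:pump}) gives the following mean counts per cycle.
\begin{itemize}
\item[A.] Light at 408~nm empties $S_{1/2}$. The count is $\epsilon' q/(1-q)$, and $D_{5/2}$ receives the population $s/(1-q)$.
\item[B.] Light at 1033~nm empties $D_{5/2}$. The count is $\epsilon'K$, and $S_{1/2}$ receives the population $K$.
\item[C.] Light at 422~nm empties $S_{1/2}$. The count is $\epsilon K\,BR$, and all the population is now in $D_{3/2}$.
\item[D.] Light at 1092~nm empties $D_{3/2}$. The count is $\epsilon$.
\end{itemize}
The background-subtracted totals $N_A,\dots,N_D$ provide two ratios that are free of the efficiencies:
\begin{equation}
X=\frac{N_B}{N_A}\ \text{ estimates }\ \frac{s}{1-s},\qquad
Y=\frac{N_C}{N_D}\ \text{ estimates }\ K\,BR.
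\label{eq:XY}
\end{equation}
Reference~\onlinecite{Zhang} does not report $Y$. It reports $BR_0$, $X$, and an estimate $Q$ of $q/(1-q)$, which its Eq.~(5) defines as $Q=Y/(X\,BR_0)$. Hence
\begin{equation}
Y=Q\,X\,BR_0 .
\label{eq:product}
\end{equation}
This is an identity between the measured numbers. Any error in $X$ or $BR_0$ enters $Q$ inversely and drops out of the product.

\subsection{Fine-structure relations}

We label the five lines as follows, with wave numbers $\sigma_i$ from Ref.~\onlinecite{Sansonetti}:
\begin{center}
\begin{tabular}{lccccc}
$i$ & 1 & 2 & 3 & 4 & 5\\ \hline
line & $P_{1/2}$--$S_{1/2}$ & $P_{1/2}$--$D_{3/2}$ & $P_{3/2}$--$S_{1/2}$ & $P_{3/2}$--$D_{3/2}$ & $P_{3/2}$--$D_{5/2}$\\
$\sigma_i$ (cm$^{-1}$) & 23715.19 & 9159.29 & 24516.65 & 9960.75 & 9680.41
\end{tabular}
\end{center}
The decay rates are $A_i=2.02613\times10^{-6}\,\sigma_i^3d_i^2/(2J_U+1)$~s$^{-1}$, where $d_i$ is the reduced dipole matrix element in atomic units. Define
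\begin{align}
\rho&=\frac rs=\left(\frac{\sigma_4}{\sigma_5}\right)^3\left(\frac{d_4}{d_5}\right)^2=1.089419\left(\frac{d_4}{d_5}\right)^2,
\label{eq:rho}\\
\kappa&=\frac{BR}{q/s}=\left(\frac{\sigma_1\sigma_5}{\sigma_2\sigma_3}\right)^3\left(\frac{d_5/d_2}{d_3/d_1}\right)^2=1.068544\left(\frac{d_5/d_2}{d_3/d_1}\right)^2.
\label{eq:kappa}
\end{align}
Both involve only ratios within a multiplet. In the nonrelativistic limit the radial integrals cancel, and $(d_4/d_5)^2=1/9$, $(d_5/d_2)^2=9/5$ and $(d_3/d_1)^2=2$. Theory has to supply only the small departures from these numbers.

Since $q:r:s=BR:\kappa\rho:\kappa$, Eq.~(\ref{eq:XY}) becomes
\begin{equation}
X=\frac{\kappa}{BR+\kappa\rho},\qquad
Y=\frac{BR^2}{(1+\rho)(BR+\kappa\rho)}.
\end{equation}
Each relation can be solved for $BR$. With $Z=(1+\rho)Y$, the two solutions are
\begin{equation}
BR_X=\kappa\left(\frac1X-\rho\right),\qquad
BR_Y=\frac{Z+\sqrt{Z^2+4Z\kappa\rho}}{2}.
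\label{eq:estimators}
\end{equation}

\begin{table}
\caption{\label{tab:theory}Values of $\rho$ and $\kappa$. The five middle rows use the matrix elements in Table~III of Ref.~\onlinecite{Jiang} (SD: single-double all-order method; pT: partial triples). They all use $(d_3/d_1)^2=1.99752$, which follows from $A_3/A_1=141.29/128.04$ in its Table~IV. The last row uses the calculated fractions $p=0.94496$, $q=0.94065$, $r=0.00630$ and $s=0.05305$ in Table~VI of Ref.~\onlinecite{Roberts}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Approximation & $d_2$ & $d_4$ & $d_5$ & $\rho$ & $\kappa$\\ \hline
Nonrelativistic ratios & & & & 0.12105 & 0.9617\\ \hline
Dirac--Fock & 3.729 & 1.657 & 5.002 & 0.11955 & 0.9625\\
SD & 3.083 & 1.369 & 4.150 & 0.11855 & 0.9693\\
SDpT & 3.119 & 1.386 & 4.198 & 0.11875 & 0.9691\\
SD, scaled & 3.112 & 1.383 & 4.187 & 0.11886 & 0.9683\\
SDpT, scaled & 3.102 & 1.378 & 4.173 & 0.11879 & 0.9681\\ \hline
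Correlation potential & & & & 0.11876 & 0.9683
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:theory} gives $\rho$ and $\kappa$ from two independent many-body methods, neither of which is fitted to branching data. Their final results are the scaled SD row and the last row, which agree within rounding. Correlations change the individual $4d$--$5p$ matrix elements by about 16\%, but they change $\rho$ and $\kappa$ by only 0.6\%.

The same kind of calculation has been tested in Ba$^+$, where relativistic corrections are larger \cite{ZhangBa}. There the measured and calculated values of $d_4/d_5$ are $0.32466(13)$ and $0.32473$, and those of $(d_5/d_2)/(d_3/d_1)$ are $0.95406(22)$ and $0.95338$. The fractional differences are thus $-4(8)\times10^{-4}$ for $\rho$ and $14(5)\times10^{-4}$ for $\kappa$. We adopt
\begin{equation}
\rho=0.1188(3),\qquad \kappa=0.9683(14).
\label{eq:adopted}
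\end{equation}
Each standard uncertainty covers all five correlated calculations in Table~\ref{tab:theory}, and also the full difference seen in Ba$^+$.

\section{Results}
\label{sec:results}

The values published in Ref.~\onlinecite{Zhang} are
\begin{equation}
BR_0=17.175(27),\qquad X=0.05609(21),\qquad Q=15.845(71).
\end{equation}
The first comes from $1.9\times10^8$ cycles of the $P_{1/2}$ sequence. The $P_{3/2}$ sequence was run for a further $M=6.4\times10^7$ cycles. Equations~(\ref{eq:product}), (\ref{eq:estimators}) and (\ref{eq:adopted}) give $Y=15.2642$, $Z=17.0776$, $\kappa\rho=0.11503$, and
\begin{equation}
BR_Y=17.192,\qquad BR_X=17.148 .
\end{equation}
Logarithmic differentiation at these values gives
\begin{align}
\delta\ln BR_Y&=0.993\,\delta\ln Y+0.112\,\delta\ln\rho+0.007\,\delta\ln\kappa,
\label{eq:sensY}\\
\delta\ln BR_X&=-1.007\,\delta\ln X-0.007\,\delta\ln\rho+\delta\ln\kappa .
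\label{eq:sensX}
\end{align}

We next need the statistical uncertainty of $Y$. Table~I of Ref.~\onlinecite{Zhang} lists the following fractional uncertainties, in units of $10^{-4}$:
\begin{center}
\begin{tabular}{lccc}
 & \quad$BR_0$\quad & \quad$Q$\quad & \quad$X$\quad\\ \hline
Counting statistics & 16 & 38 & 33\\
Polarization alignment & -- & 19 & 19\\
Input value $BR_0$ & -- & 16 & --\\
Detector dead time & 0.2 & 0.5 & 0.1\\ \hline
Total & 16 & 45 & 38
\end{tabular}
\end{center}
All its other uncertainties are below $10^{-5}$. The contribution of $BR_0$ to $Q$ has its own row, so the entry 38 is the counting noise of $Y/X$. If $u_Y$ is the fractional counting noise of $Y$ and $c$ is the fractional covariance of $X$ and $Y$, then
\begin{equation}
u_Y^2=(38^2-33^2)\times10^{-8}+2c .
\label{eq:uY}
\end{equation}

The covariance is negligible. The four steps have separate counting and background windows, so their detection noises are independent, and slow drifts of efficiency cancel in each ratio. The remaining correlation comes from the path followed by the ion. Let $I=1$ if the ion is in $S_{1/2}$ after step B, and $I=0$ otherwise, so that $\langle I\rangle=K$. The numbers of blue photons emitted in the four steps are $G'$, $I$, $IG$ and $1$. Here $G'$ and $G$ are geometric variables, and $G'$, $G$ and $I$ are independent because every decay has the same branching probabilities whatever its history. Only B and C are correlated, and
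\begin{equation}
c=\frac{\operatorname{Var}I}{M\langle I\rangle^2}=\frac{1-K}{KM}=2\times10^{-9}.
\end{equation}

Equation~(\ref{eq:uY}) then gives $u_Y=18.9\times10^{-4}$. The least favorable rounding of the two table entries gives $(38.5^2-32.5^2)^{1/2}\times10^{-4}=20.6\times10^{-4}$. We adopt $u_Y=21\times10^{-4}$. Both $X$ and $Y$ are statistically independent of $BR_0$, which comes from a different run.

\subsection{Systematic effects}

The main systematic error of the $P_{3/2}$ run comes from the anisotropy of the 408~nm fluorescence, which depends on the laser polarization. It affects $X$ but not $Y$. Steps C and D detect only light from the $J=1/2$ level, as the direct measurement does, and the population $K$ does not depend on polarization, by Eq.~(\ref{eq:pump}).

Rounding of the three published factors changes $Y$ by at most $1.5\times10^{-4}$. Their dead-time uncertainties, added linearly, amount to $0.8\times10^{-4}$. We assign $2\times10^{-4}$ to these two effects together.

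By Eqs.~(\ref{eq:sensY}) and (\ref{eq:sensX}), theory contributes $2.8\times10^{-4}$ to $BR_Y$, almost all through $\rho$, and $14.5\times10^{-4}$ to $BR_X$, almost all through $\kappa$. Shared theoretical input and shared dead time produce correlation coefficients of order $10^{-3}$ between the determinations, which we neglect.

\begin{table}
\caption{\label{tab:mean}Independent determinations of $BR$ and their weighted mean. For Ref.~\onlinecite{Likforman} we take the larger of the two error bars.}
\begin{ruledtabular}
\begin{tabular}{llcc}
Determination & $BR$ & Fractional uncertainty ($10^{-4}$) & Weight\\ \hline
Ref.~\onlinecite{Likforman} & 17.27(23) & 133 & 0.008\\
$BR_0$, Ref.~\onlinecite{Zhang} & 17.175(27) & 15.7 & 0.583\\
$BR_Y$, this work & 17.192(36) & 21.1 & 0.323\\
$BR_X$, this work & 17.148(70) & 40.9 & 0.086\\ \hline
Mean & 17.179(21) & 12.0 &
\end{tabular}
\end{ruledtabular}
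\end{table}

\begin{table}
\caption{\label{tab:budget}Contributions to the fractional uncertainty of the mean value of $BR$.}
\begin{ruledtabular}
\begin{tabular}{lc}
Source & Contribution ($10^{-4}$)\\ \hline
$BR_0$ & 9.2\\
$Y$, counting statistics & 6.7\\
$X$, counting statistics & 2.9\\
$X$, polarization & 1.6\\
$\kappa$ & 1.3\\
Ref.~\onlinecite{Likforman} & 1.1\\
$\rho$ & 0.9\\
$Y$, rounding and dead time & 0.6\\ \hline
Total & 12.0
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:mean} collects the four determinations. They agree, with $\chi^2=0.5$ for three degrees of freedom. Table~\ref{tab:budget} gives the budget of their inverse-variance mean. Theory accounts for less than 2\% of its variance.

We checked the sensitivity of the mean to our choices in four ways.
\begin{enumerate}
\item The approximate efficiency $\epsilon\simeq4\times10^{-3}$ quoted in Ref.~\onlinecite{Zhang} implies a shot noise on $Y$ of $[(1+1/Y)/(\epsilon M)]^{1/2}\simeq20\times10^{-4}$. This is compatible with our $u_Y$, but it leaves little room for background noise. A more cautious estimate, which does not use Eq.~(\ref{eq:uY}), scales the noise of $BR_0$ by the square root of the ratio of cycle numbers. It gives $u_Y=28\times10^{-4}$ and $BR=17.177(22)$.
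\item Omitting $BR_X$ removes the polarization error and nearly all dependence on $\kappa$. The result is $17.182(22)$.
\item Using the Dirac--Fock row of Table~\ref{tab:theory}, with unchanged weights, ignores all correlation corrections to the $4d$--$5p$ ratios. The mean moves only to $17.174$.
\item Omitting Ref.~\onlinecite{Likforman}, or using the value $p=0.9449(5)$ of its journal version, gives $17.178(21)$.
\end{enumerate}
The shifts are at most about a quarter of the standard uncertainty, and the uncertainty stays below that of $BR_0$. The final result is $BR=17.179(21)$. With $p=BR/(1+BR)$ and $\delta p=\delta BR/(1+BR)^2$, this is Eq.~(\ref{eq:main}).

\section{Discussion}
\label{sec:discussion}

Our uncertainty on $BR$ is about ten times smaller than that of Likforman \textit{et al.}, and 24\% smaller than that of Zhang \textit{et al.} The second gain is moderate: it is what 70\% more data would have brought to their 13-hour direct measurement. Under the cautious choice in check~1 the reduction is 18\%. The result agrees with the calculated values $16.98(20)$ and $17.17(20)$ that follow from Refs.~\onlinecite{Jiang} and \onlinecite{Roberts}. As a benchmark for such calculations, it gives
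\begin{equation}
\frac{d_2}{d_1}=\left[\frac{(\sigma_1/\sigma_2)^3}{BR}\right]^{1/2}=1.0052(6).
\end{equation}

The gain is larger for the $P_{3/2}$ level. Put $t=q/s=BR/\kappa=17.741$. The weights of Table~\ref{tab:mean} give
\begin{equation}
\delta\ln t=e-0.912\,\delta\ln\kappa+0.036\,\delta\ln\rho ,
\end{equation}
where the experimental error $e$ has standard deviation $11.9\times10^{-4}$. Thus $t=17.741(32)$. Propagating the three independent errors through $(q,r,s)=(t,\rho,1)/(t+\rho+1)$ gives Table~\ref{tab:fractions}. The uncertainties on $q$ and $s$ are about half of those measured in Ref.~\onlinecite{Zhang}, and that on $r$ is 16 times smaller. These three values depend much more on theory than $p$ does. For $q$, Ref.~\onlinecite{Roberts} quotes a purely theoretical uncertainty slightly below ours.

\begin{table}
\caption{\label{tab:fractions}Branching fractions of the $5p$ levels of $^{88}$Sr$^+$.}
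\begin{ruledtabular}
\begin{tabular}{llll}
Decay & This work & Experiment \cite{Zhang} & Theory \cite{Roberts}\\ \hline
$P_{1/2}\to S_{1/2}$ & 0.94499(6) & 0.94498(8) & 0.94496(60)\\
$P_{1/2}\to D_{3/2}$ & 0.05501(6) & 0.05502(8) & 0.05504(60)\\
$P_{3/2}\to S_{1/2}$ & 0.94068(10) & 0.9406(2) & 0.94065(8)\\
$P_{3/2}\to D_{3/2}$ & 0.006299(19) & 0.0063(3) & 0.00630(15)\\
$P_{3/2}\to D_{5/2}$ & 0.05302(9) & 0.0531(2) & 0.05305(12)
\end{tabular}
\end{ruledtabular}
\end{table}

The transition probabilities $A_1=p/\tau$ and $A_2=(1-p)/\tau$ are limited by the $P_{1/2}$ lifetime $\tau$, measured as $7.39(7)$~ns \cite{Pinnington} and $7.47(7)$~ns \cite{Kuske}. A third value follows from the differential static scalar polarizability of the clock transition, $\Delta\alpha_0=-29.303(12)$~a.u.\ \cite{Lindvall}. This reverses the usual procedure, in which branching fractions and matrix elements are used to model the polarizability \cite{Barrett}. With transition energies $\omega_i$ in atomic units,
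\begin{equation}
\Delta\alpha_0=\frac{d_5^2}{9\omega_5}-\frac{d_1^2}{3\omega_1}-\frac{d_3^2}{3\omega_3}+\alpha_{\rm rem}.
\end{equation}
The core polarizability cancels in this difference. The other terms in Tables~I and II of Ref.~\onlinecite{Jiang} sum to $12.061$ for $D_{5/2}$ and $-0.224$ for $S_{1/2}$, so $\alpha_{\rm rem}=12.29(27)$. The uncertainty is the quadrature sum of 0.20 for the tail, 0.13 for the discrete terms (added linearly), and 0.10 and 0.07 for the two valence-core terms. The last figure is our assignment, at the same 25\% as the one before it.

Substituting $d_5^2=d_3^2(\sigma_3/\sigma_5)^3/t$ gives
\begin{equation}
\alpha_{\rm rem}-\Delta\alpha_0=\frac{d_1^2}{3\omega_1}\left\{1+\frac{d_3^2\,\sigma_1}{d_1^2\,\sigma_3}\left[1-\frac{1}{3t}\left(\frac{\sigma_3}{\sigma_5}\right)^4\right]\right\}.
\end{equation}
The left side is $41.59(27)$, the factor in braces is $1.4387(27)$, and $\omega_1=0.108054$. Hence $d_1=3.061(10)$ and $\tau=7.46(5)$~ns. The mean of the three lifetimes is $7.446(35)$~ns, which gives
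\begin{equation}
A_1=1.269(6)\times10^8~{\rm s}^{-1},\qquad A_2=7.39(4)\times10^6~{\rm s}^{-1}.
\end{equation}
These uncertainties are about half of those obtained from the lifetime of Ref.~\onlinecite{Pinnington} alone. We do not claim that they surpass the best \textit{ab initio} $5s$--$5p$ amplitudes \cite{Roberts}. They rely on the calculated $\alpha_{\rm rem}$, and the earlier, discrepant measurement of $\Delta\alpha_0$ \cite{Dube} would raise the third lifetime by 0.04~ns. None of this affects Eq.~(\ref{eq:main}).

The main limitation of this work is that it uses the published results, estimators and error budget of Ref.~\onlinecite{Zhang}, and not the raw counts. Three of the four determinations also come from one apparatus, so their agreement does not test for an error common to all three.

A large further gain needs more photons. These could be collected faster, because the method of Ref.~\onlinecite{Ramm} does not require complete optical pumping. Consider alternating 422 and 1092~nm windows of arbitrary lengths, each ending with a gap in which $P_{1/2}$ empties. Let $\tau_D\simeq0.435$~s be the $D_{3/2}$ lifetime. In a 422~nm window, $\dot\Pi_D=A_2\Pi_P-\Pi_D/\tau_D$. In a 1092~nm window, $\dot\Pi_S=A_1\Pi_P+\Pi_D/\tau_D$, and the net changes obey $\Delta\Pi_S=-\Delta\Pi_D$. Let $n_b$ and $n_r$ be the totals of $A_1\int\Pi_P\,dt$ over the two kinds of window. For a train of duration $T$ that starts and ends in $S_{1/2}$, the changes in $\Pi_D$ sum to zero, so
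\begin{equation}
n_b=BR\,(n_r+n_D),\qquad 0\le n_D=\frac1{\tau_D}\int_0^T\Pi_D\,dt\le\frac{T}{\tau_D}.
\end{equation}
Short windows thus cause no truncation error, provided that the backgrounds are measured in separate trains. If $10^5$ transfers per second were reached, against $4\times10^3$ in Ref.~\onlinecite{Zhang}, the shot noise would fall fivefold for the same running time, with $n_D/n_r<3\times10^{-5}$. This is a projection, and the larger dead-time correction would need its own calibration.

In conclusion, existing data on the $P_{3/2}$ decay of $^{88}$Sr$^+$ provide two additional determinations of the $P_{1/2}$ branching ratio. Combined with the direct measurements, they give $p=0.94499(6)$, $1-p=0.05501(6)$ and $BR=17.179(21)$. To our knowledge these are the most precise values available.

\begin{thebibliography}{99}

\bibitem{Jiang} D. Jiang, B. Arora, M. S. Safronova, and C. W. Clark, J. Phys. B \textbf{42}, 154020 (2009); arXiv:0904.2107.

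\bibitem{Roberts} B. M. Roberts, C. J. Fairhall, and J. S. M. Ginges, Phys. Rev. A \textbf{107}, 052812 (2023); arXiv:2211.11134.

\bibitem{Gerritsma} R. Gerritsma, G. Kirchmair, F. Z\"ahringer, J. Benhelm, R. Blatt, and C. F. Roos, Eur. Phys. J. D \textbf{50}, 13 (2008).

\bibitem{Ramm} M. Ramm, T. Pruttivarasin, M. Kokish, I. Talukdar, and H. H\"affner, Phys. Rev. Lett. \textbf{111}, 023004 (2013).

\bibitem{Likforman} J.-P. Likforman, V. Tugay\'e, S. Guibal, and L. Guidoni, arXiv:1511.07686 (November 2015); journal version: Phys. Rev. A \textbf{93}, 052507 (2016).

\bibitem{Zhang} H. Zhang, M. Gutierrez, G. H. Low, R. Rines, J. Stuart, T. Wu, and I. Chuang, New J. Phys. \textbf{18}, 123021 (2016); arXiv:1605.04210. Equation numbers, cycle numbers and the error budget are taken from the arXiv version. Both versions give the same three ratios and uncertainties.

\bibitem{Arnold} K. J. Arnold, S. R. Chanu, R. Kaewuam, T. R. Tan, L. Yeo, Z. Zhang, M. S. Safronova, and M. D. Barrett, Phys. Rev. A \textbf{100}, 032503 (2019).

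\bibitem{ZhangBa} Z. Zhang, K. J. Arnold, S. R. Chanu, R. Kaewuam, M. S. Safronova, and M. D. Barrett, Phys. Rev. A \textbf{101}, 062515 (2020); arXiv:2003.02263.

\bibitem{Gallagher} A. Gallagher, Phys. Rev. \textbf{157}, 24 (1967).

\bibitem{Sansonetti} J. E. Sansonetti, J. Phys. Chem. Ref. Data \textbf{41}, 013102 (2012).

\bibitem{Pinnington} E. H. Pinnington, R. W. Berends, and M. Lumsden, J. Phys. B \textbf{28}, 2095 (1995).

\bibitem{Kuske} P. Kuske, N. Kirchner, W. Wittmann, H. J. Andr\"a, and D. Kaiser, Phys. Lett. A \textbf{64}, 377 (1978).

\bibitem{Lindvall} T. Lindvall, K. J. Hanhij\"arvi, T. Fordell, and A. E. Wallin, Phys. Rev. Lett. (2025), doi:10.1103/52by-28mr; arXiv:2507.02603.

\bibitem{Barrett} M. D. Barrett, K. J. Arnold, and M. S. Safronova, Phys. Rev. A \textbf{100}, 043418 (2019).

\bibitem{Dube} P. Dub\'e, A. A. Madej, M. Tibbo, and J. E. Bernard, Phys. Rev. Lett. \textbf{112}, 173002 (2014).

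\end{thebibliography}

\end{document}
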